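\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Isom}{\operatorname{Isom}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A complement to Lagrange's theorem]{A Roth-type complement to Lagrange's theorem for continued fractions}
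\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11J81, 11J87, 22E40}
\keywords{Iwasawa continued fractions, Lagrange's theorem, block complexity, transcendence, Subspace Theorem, arithmetic groups}

\begin{document}

\begin{abstract}
Lagrange's theorem describes the points with eventually periodic continued fraction (CF) expansions, and it is known to extend to proper and discrete Iwasawa CFs. We treat the remaining algebraic points. For every proper Iwasawa CF with arithmetic modular group, including the Hurwitz complex, 3D, quaternionic, octonionic and Heisenberg CFs, we prove that two points of an algebraic orbit either coincide or are separated by any given negative power of their denominators, up to a constant. It follows that a non-periodic infinite expansion of an algebraic point has superlinear block complexity, exceeding $n(\log n)^\eta$ for most $n$ whenever $\eta<1/2$. In particular, automatic expansions are eventually periodic or transcendental. This extends theorems of Bugeaud and Stephan on regular CFs and proves a conjecture of Garc\'ia-Ramos, Gonz\'alez Robert and Hussain on Hurwitz CFs. The results come from a repulsion theorem for geodesic rays with algebraic endpoints, which also holds on closed arithmetic manifolds.
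\end{abstract}

\maketitle

\section{Introduction}

The regular continued fraction (CF) of a real algebraic number terminates in degree one and, by Lagrange's theorem, is eventually periodic in degree two. In higher degree the digits are expected to look random, and it is known that they cannot be too repetitive. Let $p(n)$ count the distinct blocks of $n$ consecutive digits. Building on \cite{AB}, Bugeaud \cite{Bugeaud} proved that $p(n)/n\to\infty$ for every algebraic number of degree at least three. Stephan recently obtained bounds of the form $p(n)>n(\log n)^\eta$ for infinitely many $n$, raising the critical exponent first to $1/4$ and then to $1/2$ \cite{Stephan1,Stephan2}.

Lukyanenko and Vandehey \cite{LV} carried the first two cases over to proper and discrete Iwasawa CFs. There, finite and eventually periodic expansions belong to the parabolic and loxodromic fixed points of a modular group. For the other algebraic points, only partial results are available for complex CFs \cite{GR,GGH}, and we know of none in dimension three or more. Yet the question has more content in higher dimensions. A real algebraic number of degree at least three conjecturally has unbounded digits, so that $p(n)=\infty$. In $\C$, on the other hand, there are algebraic numbers with bounded, non-periodic Hurwitz digits \cite{BG}.

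We use the following notation, with details in \S\ref{sec:geometry}. An Iwasawa CF consists of a space $\X$ with gauge $|\cdot|$ and metric $d$, a lattice $\Zee$ of digits, a fundamental domain $K$ for $\Zee$, and an inversion $\iota$. The Gauss map is $T:K\setminus\{0\}\to K$. The CF is \emph{proper} if $\sup_K|\cdot|<1$. We call it \emph{arithmetic} if the modular group $\Mod=\langle\Zee,\iota\rangle$ preserves a lattice in the sense of Definition \ref{def:integral}. This holds for the nearest-integer real CFs, the $\alpha$-CFs, and the standard complex, 3D, quaternionic, octonionic and Heisenberg CFs, see \S\ref{sec:examples}. A point of $\X$ is \emph{algebraic} if all its real coordinates are algebraic, and \emph{transcendental} otherwise. Put
\[
q_j(x)=\prod_{i=0}^{j-1}|T^ix|^{-1}.
\]
For the regular CF, this is the denominator of the $j$th convergent up to a factor of $2$.

Our first theorem says that an algebraic orbit cannot come very close to repeating unless it does repeat.

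\begin{thm}\label{thm:orbits}
Fix a proper and arithmetic Iwasawa CF, or the regular CF. Let $x,y\in K$ be algebraic points with infinite expansions, possibly equal. For every $\epsilon>0$ there is $c>0$ such that, for all $i,j\ge0$,
\[
T^jx=T^iy\qquad\text{or}\qquad d(T^jx,T^iy)\ge c\,\bigl(q_j(x)\,q_i(y)\bigr)^{-\epsilon}.
\]
\end{thm}

For bounded digits we can also bound how often long repetitions occur. Let $r(n)$ be the length of the shortest prefix of the digit sequence in which some block of length $n$ occurs twice, overlaps allowed. By the pigeonhole principle, $r(n)\le p(n)+n$.

\begin{thm}\label{thm:digits}
Fix a proper and arithmetic Iwasawa CF, or the regular CF. Let $x\in K$ be an algebraic point whose expansion is infinite, is not eventually periodic, and uses finitely many distinct digits. Then $r(n)/n\to\infty$, and there is $C>0$ such that
\begin{equation}\label{eq:main}
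\sum_{n\,:\,r(n)\le\Phi n}\frac1n\;\le\;C\,\Phi^2\log\Phi\qquad\text{for all }\Phi\ge2 .
\end{equation}
\end{thm}

\begin{cor}\label{cor:complexity}
For these CFs, let $x\in K$ be algebraic. Then either the expansion of $x$ is finite, or it is eventually periodic, or
\[
\lim_{n\to\infty}\frac{p(n)}n=\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{p(n)}{n\sqrt{\log n/\log\log n}}>0 .
\]
In the last case, for each $\eta<1/2$ we have $p(n)>n(\log n)^\eta$ outside a set of logarithmic density zero. In particular, a point with an automatic digit sequence is eventually periodic or transcendental.
\end{cor}

\begin{example}
Consider a Hurwitz complex CF with bounded, non-periodic digits $a_j$ and $\liminf r(n)/n<\infty$. Gonz\'alez Robert \cite{GR} proved that its value is transcendental if the repetitions begin at a bounded position, or if $|a_j|\ge\sqrt8$ for all $j$. Garc\'ia-Ramos, Gonz\'alez Robert and Hussain \cite[\S6]{GGH} conjectured that the condition $|a_j|\ge\sqrt8$ can be removed. Theorem \ref{thm:digits} proves this.
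\end{example}

\begin{example}
In the quaternionic, octonionic or Heisenberg CF, take two distinct large digits $a,b$. The maps $\iota^{-1}a$ and $\iota^{-1}b$ contract $\overline K$ into the interior of $K$, so every sequence in $\{a,b\}$ is the expansion of a point. The points given by the Thue--Morse sequence and by the Sturmian sequences are transcendental.
\end{example}

For the regular CF, Theorem \ref{thm:digits} recovers the exponent $1/2$ and does not improve it. Our method also needs arithmeticity, so it does not apply to the Rosen CFs of non-arithmetic Hecke groups, for which see \cite{BHS}.

\subsection{The real case}
We outline the argument for the regular CF, where it can be seen in $2\times2$ matrices.

\begin{proof}[Sketch of the proof that $r(n)/n\to\infty$ for the regular CF]
Let $M_j\in GL(2,\Z)$ represent $T^j$ at $x$. Suppose that the same block of length $n$ follows positions $i<j$, and write
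\[
\gamma=M_j^{-1}M_i=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad s=2\log q_i,\qquad t=2\log q_j .
\]
Then $\gamma$ moves one segment of the vertical geodesic over $x$ close to another. The two segments start at times $s$ and $t$ and have length $\ell\asymp n$. In coordinates, this gives
\begin{align*}
|a-xc|&\ll e^{(s-t)/2},& |ax+b-x(cx+d)|&\ll e^{-(s+t)/2-\ell},\\
|c|&\ll e^{(s+t)/2},& |cx+d|&\ll e^{(t-s)/2}.
\end{align*}
These are four linear forms in $(a,b,c,d)$, and their product is $O(e^{-\ell})$. If $\ell$ is comparable to $s+t$ infinitely often, Schmidt's Subspace Theorem places infinitely many of the matrices $\gamma$ in one proper rational subspace.

The difficulty lies in these subspaces. We show that \emph{every} rational subspace inherits the inequality, provided that the upper right form does not vanish on it. More precisely, it has a coordinate system, chosen from the four forms, whose product is again exponentially small. The reason is that the bounds at the midpoint of the two segments describe the homomorphisms between two lattices, both obtained by pushing $\Z^2$ along the geodesic. Neither lattice has very short vectors, so there are no very short homomorphisms either. Descending through subspaces, we conclude that the upper right form vanishes at some $\gamma$. This means that $\gamma x=x$, so $T^ix=T^jx$.
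\end{proof}

\begin{remark}
The proof draws on earlier work in three ways.
\begin{enumerate}
\item The four forms above are essentially those of Bugeaud \cite{Bugeaud}, who eliminates the exceptional subspaces by explicit identities between convergents. Lin \cite{Lin} treats blocks shared by the regular CFs of two algebraic numbers.
\item The inequalities for subspaces in \S\ref{sec:subspaces} are semistability statements in the sense of Faltings and W\"ustholz \cite{FW}. Lemma \ref{lem:tensor} is a case of their tensor product theorem, which they also deduce from Diophantine approximation. See \cite{BdS} for the interpretation in terms of lattice flows.
\item Counting scales in order to bound $p(n)$ goes back to Bugeaud and Evertse \cite{BE}. Proposition \ref{prop:subspace} is an interval result of the type proved by Evertse and Ferretti \cite{EF}, with weights that may vary with the scale, an extension due to Stephan \cite{Stephan2}. We prove the form that we need, following Schmidt \cite{Schmidt} and Evertse \cite{Evertse}, and claim no novelty for that technique.
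\end{enumerate}
What is new here is the geometric Theorem \ref{thm:rays}, together with the argument that disposes of all exceptional subspaces at once. It uses neither convergents nor a ring structure on $\X$.
\end{remark}

\subsection{Organization}
In \S\ref{sec:geometry} we relate CF orbits to geodesic rays, and nearby rays to inequalities between matrix entries. The main theorems are proved in \S\ref{sec:proof}. In \S\ref{sec:examples} we verify arithmeticity for the standard algorithms, and in \S\ref{sec:closed} we give an application to closed manifolds.

\section{Geometry of Iwasawa CFs}\label{sec:geometry}

We follow the framework of \cite{LV0,LV}. Let $\F$ be the reals, the complex numbers or the quaternions, and let $\nu\ge1$. The space $\X=\F^\nu\times\Im\F$ has the group law and gauge
\[
(z,u)*(z',u')=(z+z',\,u+u'+2\Im(\bar z\cdot z')),\qquad |(z,u)|=(\|z\|^4+\|u\|^2)^{1/4},
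\]
and the metric $d(p,p')=|p^{-1}*p'|$. The boundary of the associated hyperbolic space $\Hyp$ is $\X\cup\{\infty\}$. The group $G=\Isom(\Hyp)$ contains:
\begin{enumerate}
\item the translations $\sigma_x:p\mapsto x*p$;
\item the dilations $D_t:(z,u)\mapsto(e^{-t}z,e^{-2t}u)$, with $D_t\sigma_xD_{-t}=\sigma_{D_tx}$;
\item the Koranyi inversion $\iota_-$, an involution that swaps $0$ and $\infty$ and satisfies $\iota_-D_t\iota_-=D_{-t}$.
\end{enumerate}
Let $o$ be the point fixed by $\iota_-$ on the geodesic from $\infty$ to $0$. We scale the metric $d_\Hyp$ so that the geodesics
\[
c_x(t)=\sigma_xD_t\,o\qquad(x\in\X),
\]
which run from $\infty$ to $x$, have unit speed. Every element of $G$ that fixes $0$ and $\infty$ has the form $OD_t$. Here $O$ is a \emph{rotation}: it fixes $o$, acts isometrically on $\X$, and commutes with the dilations. An inversion is a map $\iota=O\iota_-$. It satisfies
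\begin{equation}\label{eq:inversion}
|\iota p|=|p|^{-1},\qquad d(\iota p,\iota p')=\frac{d(p,p')}{|p|\,|p'|}.
\end{equation}

The digit group $\Zee$ is a lattice in the group generated by translations and rotations. For $x\in K$ with infinite expansion, the digits $a_j\in\Zee$ and the points $x_j=T^jx$ are determined by $x_j=a_j^{-1}\iota x_{j-1}\in K$. We write
\[
M_j=a_j^{-1}\iota\cdots a_1^{-1}\iota\in\Mod,\qquad t_j=2\log q_j(x)\ge0,
\]
so that $M_jx=x_j$. The next lemma says that the expansion follows the ray $c_x$.

\begin{lemma}\label{lem:tracking}
For a proper Iwasawa CF, or the regular CF, there are $R_0,\kappa>0$ such that the following hold for every $x\in K$ with infinite expansion and all $j,n\ge0$:
\begin{enumerate}
\item $t_{j+n}-t_j\ge\kappa n-R_0$;
\item $d_\Hyp\bigl(M_jc_x(t_j+\ell),\,c_{x_j}(\ell)\bigr)\le R_0$ for all $\ell\ge0$;
\item $d_\Hyp\bigl(M_j^{-1}o,\,c_x(t_j)\bigr)\le R_0$.
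\end{enumerate}
\end{lemma}

\begin{proof}
In the proper case put $\rho=\sup_K|\cdot|<1$. Then (1) follows from $|x_j|\le\rho$. For the regular CF it follows from $x_jx_{j+1}\le1/2$.

We claim that $\Delta_j=d(x_j,M_j\infty)\in(0,\infty]$ is bounded below. For the regular CF, $M_j\infty\le-1$ for $j\ge1$, so $\Delta_j\ge1$. In the proper case, we show by induction that $\Delta_j\ge\rho^{-1}-\rho$. If $M_j\infty=\infty$, then $\Delta_{j+1}=|x_j|^{-1}\ge\rho^{-1}$. If $M_j\infty=0$, then $\Delta_{j+1}=\infty$. Otherwise \eqref{eq:inversion} gives
\[
\Delta_{j+1}\ge\frac{\Delta_j}{\rho(\rho+\Delta_j)}.
\]
The right side increases with $\Delta_j$ and has $\rho^{-1}-\rho$ as a fixed point, which proves the claim.

The map $g=\sigma_{x_j}^{-1}M_j\sigma_x$ fixes $0$, and $|g\infty|=\Delta_j$. Hence $v=\iota_-(g\infty)$ lies in a fixed bounded subset of $\X$. The map $g'=\iota_-\sigma_v\iota_-$ agrees with $g$ at $0$ and at $\infty$. As $p\to0$, \eqref{eq:inversion} gives $|gp|/|p|\to q_j^2$ and $|g'p|/|p|\to1$. Therefore $g=g'OD_{-t_j}$ for a rotation $O$, and
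\[
M_jc_x(t_j+\ell)=\sigma_{x_j}\,\iota_-\sigma_v\iota_-\,D_\ell\,o=\sigma_{x_j}D_\ell\,(\iota_-\sigma_{D_\ell v}\iota_-)\,o .
\]
Since $|D_\ell v|\le|v|$, this proves (2). Taking $\ell=0$ and using that $K$ is bounded gives (3).
\end{proof}

We will need coordinates on $G$. Give $\F\oplus\F^\nu\oplus\F$ the Hermitian form
\[
h(v,v')=\bar v_0v'_\infty+\bar v_\infty v'_0-2\,\bar v_1\cdot v'_1,
\]
and represent $(z,u)\in\X$ by the null vector $(1,z,\|z\|^2+u)$. Then $D_t$ is the diagonal map $(e^t,1,e^{-t})$, and
\begin{equation}\label{eq:matrices}
\begin{aligned}
\sigma_{(z,u)}(v)&=\bigl(v_0,\ v_1+zv_0,\ v_\infty+2\bar z\cdot v_1+(\|z\|^2+u)v_0\bigr),\\
\iota_-(v)&=(v_\infty,-v_1,v_0).
\end{aligned}
\end{equation}
The Lie algebra $\g$ of $G$ consists of the $h$-skew matrices, of trace zero if $\F=\C$. An element of $\g$ is algebraic if its real coordinates are. If $x$ is algebraic, then $\Ad\sigma_x$ preserves the set of algebraic elements.

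\begin{defi}\label{def:integral}
A subgroup $\Gamma<G$ is \emph{integral} if there are a real coordinate space $E_0$, possibly zero, and a representation $\theta:\Gamma\to GL(E_0)$ with bounded image, such that $\pi=\Ad\oplus\,\theta$ preserves a lattice $\Lambda\subset E=\g\oplus E_0$ spanned by algebraic vectors. An Iwasawa CF is \emph{arithmetic} if $\Mod$ is integral.
\end{defi}

The summand $E_0$ accounts for the compact factors of an arithmetic lattice, and is needed only in \S\ref{sec:closed}.

Fix an integral group $\Gamma$. For $g\in G$ write $\hat g=\Ad g\oplus\mathrm{id}\in GL(E)$. Choose a basis $(e_i)$ of $E$ consisting of algebraic vectors with $\hat D_te_i=e^{w_it}e_i$. The weights $w_i$ are integers and are symmetric about $0$. Their maximum $w$ is $1$ if $\F=\R$ and $2$ otherwise. Given $x,y\in\X$ and $Y\in\End(E)$, put
\[
L_{ij}(Y)=\text{the $(i,j)$ entry of }\hat\sigma_x^{-1}\,Y\,\hat\sigma_y .
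\]
If $x$ and $y$ are algebraic, these are independent linear forms with algebraic coefficients relative to a basis of the lattice $\End(\Lambda)$. We call $(i,j)$ a \emph{corner} if $w_i=-w$ and $w_j=w$.

\begin{lemma}\label{lem:entries}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item If $d_\Hyp(\gamma c_y(s),c_x(t))\le R$, then $|L_{ij}(\pi(\gamma))|\le B\,e^{w_it-w_js}$ for all $i,j$, where $B$ depends only on $R$ and $\Gamma$.
\item If $\gamma y\ne x$, then $L_{ij}(\pi(\gamma))\ne0$ for some corner $(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\sigma_x^{-1}\gamma\sigma_y$. The numbers $L_{ij}(\pi(\gamma))$ are the entries of $\Ad g\oplus\theta(\gamma)$. In (1), the element $D_{-t}gD_s$ moves $o$ by at most $R$, so it lies in a compact set. Since $\theta$ is bounded, the estimate follows.

In (2) we have $g0\ne0$. The rays $gc_0$ and $c_0$ then have different endpoints, so $D_{-t}gD_t$ moves $o$ by $2t+O(1)$ as $t\to\infty$. By the Cartan decomposition, $\|\Ad(D_{-t}gD_t)\|\asymp e^{2wt}$. If all corner entries vanished, this norm would be $O(e^{(2w-1)t})$.
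\end{proof}

Finally, $x\in\X$ is \emph{conical} for $\Gamma$ if $c_x(t)$ lies within a fixed distance of $\Gamma o$ for arbitrarily large $t$. By Lemma \ref{lem:tracking}, points with infinite expansions are conical for $\Mod$.

\section{Proof of the Main Theorems}\label{sec:proof}

Theorems \ref{thm:orbits} and \ref{thm:digits} both follow from one statement about rays. Fix $x,y\in\X$ and $R>0$. An \emph{overlap} consists of an element $\gamma\in\Gamma$ and numbers $s,t\ge0$, $\ell>0$ with
\[
d_\Hyp(\gamma c_y(s),c_x(t))\le R\qquad\text{and}\qquad d_\Hyp(\gamma c_y(s+\ell),c_x(t+\ell))\le R .
\]
Its \emph{scale} is $\tau=s+t+\ell$. For $0<\delta\le1/2$, call a subset of $[1,\infty)$ \emph{$(A,\delta)$-sparse} if it is covered by at most $A\delta^{-2}$ intervals of the form $[\tau,\delta^{-A}\tau]$. In particular, a sparse set is bounded.

\begin{thm}\label{thm:rays}
Let $\Gamma$ be integral, let $x,y\in\X$ be algebraic and conical, and let $R>0$. There is $A>0$ such that, for every $0<\delta\le1/2$, the scales $\tau\ge1$ of the overlaps with $\ell\ge\delta\tau$ and $\gamma y\ne x$ form an $(A,\delta)$-sparse set.
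\end{thm}

\subsection{A subspace theorem with varying weights}
Let $L_1,\dots,L_N$ be independent linear forms on $\R^N$ with real algebraic coefficients. A \emph{coordinate set} for a nonzero subspace $U$ is a set $I$ of indices such that the restrictions $L_i|_U$, $i\in I$, form a basis of $U^*$. For a rational subspace $U$ of dimension $k$, let $\omega_U$ be a generator of $\bigwedge^k(U\cap\Z^N)$. The height $H(U)$ is the Euclidean norm of $\omega_U$. With $L_I=\bigwedge_{i\in I}L_i$, a set $I$ of size $k$ is a coordinate set exactly when $L_I(\omega_U)\ne0$.

\begin{prop}\label{prop:subspace}
Fix $B\ge1$. For $0<\delta\le1/2$, call $\tau\ge1$ \emph{$\delta$-exceptional} if there are $c\in[-B,B]^N$ and $v\in\Z^N\setminus\{0\}$ such that
\begin{enumerate}
\item $|L_i(v)|\le Be^{c_i\tau}$ for all $i$;
\item every rational subspace containing $v$ has a coordinate set $I$ with $\sum_{i\in I}c_i\le-\delta$.
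\end{enumerate}
Then the $\delta$-exceptional numbers form an $(A,\delta)$-sparse set, where $A$ depends only on $B$ and the forms.
\end{prop}

Besides the theorems of Minkowski, Siegel's lemma and Hoeffding's inequality, the proof uses Evertse's version of Roth's lemma. We state it over $\Z$. For a multi-index $\mathbf i$, write $P_{\mathbf i}=\partial^{\mathbf i}P/\mathbf i!$, and let $\|P\|$ be the Euclidean norm of the coefficients of $P$.

\begin{lemma}[{\cite[Lemma 26]{Evertse}, \cite[Prop.~12.1]{EF}}]\label{lem:roth}
Let $m,N'\ge2$ and $0<\epsilon\le1$. Let $d_1,\dots,d_m$ be positive integers with $d_h/d_{h+1}\ge2m^2/\epsilon$. Let $P\neq0$ be an integer polynomial in $m$ blocks of $N'$ variables, homogeneous of degree $d_h$ in block $h$. Let $\mathcal H_1,\dots,\mathcal H_m$ be rational hyperplanes of $\R^{N'}$, each with a given basis of integer vectors, such that
\[
H(\mathcal H_h)^{d_h}\ge\bigl(e^{d_1+\dots+d_m}\|P\|\bigr)^{(N'-1)(3m^2/\epsilon)^m}\qquad(1\le h\le m).
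\]
Then $P_{\mathbf i}(z_1,\dots,z_m)\ne0$ for some $\mathbf i=(\mathbf i_1,\dots,\mathbf i_m)$ with $\sum_h|\mathbf i_h|/d_h\le2m\epsilon$ and some $z_h\in\mathcal H_h$ whose coordinates in the given basis are integers of absolute value at most $N'/\epsilon$.
\end{lemma}

We also need the following form of Davenport's lemma.

\begin{lemma}\label{lem:davenport}
Let $g_1,\dots,g_n$ be a basis of $\R^n$ with $\|g_j\|_\infty\le\mu_j$, where $\mu_1\le\dots\le\mu_n$. After permuting the coordinates, there are vectors $u_j\in g_j+\sum_{i<j}\Z g_i$ such that the $i$th coordinate of $u_j$ is at most $C_n\min(\mu_i,\mu_j)$ in absolute value. The constant $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\mathcal H$ be the span of $g_1,\dots,g_{n-1}$. Permute the coordinates so that the last coefficient in the equation of $\mathcal H$ is the largest in absolute value. On $\mathcal H$, the last coordinate is then at most $n-1$ times the largest of the others. Apply the inductive hypothesis to the first $n-1$ coordinates of $g_1,\dots,g_{n-1}$, and lift the result to $\mathcal H$. This gives $u_1,\dots,u_{n-1}$.

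Now choose $u\in\sum_{j<n}\Z u_j$ such that $u_n=g_n-u$ agrees, in the first $n-1$ coordinates, with a vector in $\sum_{j<n}[-\frac12,\frac12]u_j$. For $i<n$, the $i$th coordinate of $u_n$ is $O(\mu_i)$. So the first $n-1$ coordinates of $u$ are $O(\mu_n)$. Since $u\in\mathcal H$, so is its last coordinate, and hence so is that of $u_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subspace}]
The letter $C$ denotes large constants depending only on $B$ and the forms. Let $F$ be the number field generated by the coefficients of the forms, let $f$ be its degree, and put $\eta=\delta/(2N^2)$. In Steps 1 and 2 we fix a $\delta$-exceptional $\tau\ge C/\delta$, with its $c$ and $v$.

\emph{Step 1: a subspace of large height.} Let $\lambda_1\le\dots\le\lambda_N$ be the successive minima of $\Z^N$ for the norm $\max_i|L_i(\cdot)|e^{-c_i\tau}$, attained at independent vectors $g_1,\dots,g_N$. Since $\lambda_1\le B$, one of the $N$ intervals
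\[
\bigl(Be^{j\eta\tau},\,Be^{(j+1)\eta\tau}\bigr],\qquad0\le j<N,
\]
contains no minimum. Let $k\ge1$ be the number of minima below it, and let $U$ be the span of $g_1,\dots,g_k$. Then $v\in U$, so (2) provides a coordinate set $I$ for $U$ with
\[
0<|L_I(\omega_U)|\le k!\,\lambda_1\cdots\lambda_k\,e^{-\delta\tau}\le Ce^{-\delta\tau/2}.
\]
The number $L_I(\omega_U)\in F$ has bounded denominator, and its conjugates are at most $CH(U)$. Taking its norm gives $|L_I(\omega_U)|\ge C^{-1}H(U)^{-f}$. As $\tau\ge C/\delta$, it follows that $H(U)>1$, so $k<N$, and
\begin{equation}\label{eq:gap}
H(U)\ge e^{\delta\tau/(4f)},\qquad\lambda_k/\lambda_{k+1}\le e^{-\eta\tau}.
\end{equation}

\emph{Step 2: a hyperplane spanned by small vectors.} Identify $\bigwedge^{N-k}\R^N$ with $\R^{N'}$, where $N'=\binom Nk\ge2$. For index sets $J$ of size $N-k$, put
\[
g_J=\bigwedge_{j\in J}g_j,\qquad\lambda_J=\prod_{j\in J}\lambda_j,\qquad c_J=\sum_{j\in J}c_j .
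\]
Then $|L_{J'}(g_J)|\le C\lambda_Je^{c_{J'}\tau}$. Arrange the $\lambda_J$ as $\mu_1\le\dots\le\mu_{N'}$. The largest belongs to $J_0=\{k+1,\dots,N\}$, and $\mu_{N'-1}/\mu_{N'}=\lambda_k/\lambda_{k+1}$. The vectors $g_J$ with $J\ne J_0$ span the hyperplane $\mathcal H=\{\omega:\omega\wedge\omega_U=0\}$, and $H(\mathcal H)=H(U)$.

Apply Lemma \ref{lem:davenport} to the $g_J$, in the coordinates $e^{-c_J\tau}L_J$. We get an ordering $J_1,\dots,J_{N'}$ of the index sets, and a basis of $\mathcal H$ consisting of integer vectors $u$ with
\begin{equation}\label{eq:basis}
|L_{J_i}(u)|\le C\min(\mu_i,\mu_{N'-1})\,e^{c_{J_i}\tau}=:e^{b_{J_i}\tau}\qquad(1\le i\le N').
\end{equation}
By Minkowski's second theorem, $\prod_J\lambda_Je^{c_J\tau}\le C$. So \eqref{eq:gap} gives $\prod_Je^{b_J\tau}\le Ce^{-\eta\tau}$. Also $C^{-1}e^{-B\tau}\le\lambda_j\le Ce^{B\tau}$ for all $j$. Hence there is $B'\ge1$, depending only on $B$ and the forms, with
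\begin{equation}\label{eq:weights}
\sum_Jb_J\le-\eta/2,\qquad|b_J|\le B'.
\end{equation}

\emph{Step 3: the auxiliary polynomial.} Put
\[
\zeta=\frac{\eta}{2^{N+2}},\qquad\epsilon=\frac{\zeta}{8B'},\qquad m=\Bigl\lceil\frac{8B'^2\log(2f)}{\zeta^2}\Bigr\rceil,\qquad\Omega=\frac{4m^2}{\epsilon},
\]
and $\tau_0=C_1\delta^{-1}(3m^2/\epsilon)^m$, where $C_1$ is a sufficiently large constant. We will show that there are no $\delta$-exceptional numbers $\tau_0\le\tau_1<\dots<\tau_m$ that have the same value of $k$ and satisfy $\tau_{h+1}\ge\Omega\tau_h$.

This implies the proposition. Indeed, a maximal set of exceptional numbers above $\tau_0$ with consecutive ratios at least $\Omega$ then has fewer than $Nm$ elements $\tau$. The intervals $[\tau/\Omega,\Omega\tau]$ and $[1,\tau_0]$ cover all exceptional numbers. Finally, $m=O(\delta^{-2})$, $\log\Omega=O(\log\delta^{-1})$ and $\log\tau_0=O(\delta^{-2}\log\delta^{-1})$.

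Suppose that such $\tau_h$ exist, and let $\mathcal H_h$ and $b_{h,J}$ be the data from Step 2. Put $S=\tau_m$ and $d_h=\lceil S/\tau_h\rceil$. Then
\[
S\le d_h\tau_h\le2S,\qquad d_h/d_{h+1}\ge2m^2/\epsilon,\qquad\bar d:=d_1+\dots+d_m\le4S/\tau_1 .
\]
The polynomials in blocks $X_1,\dots,X_m$ of $N'$ variables that are homogeneous of degree $d_h$ in $X_h$ form a space of dimension $V\le C^{\bar d}$. One basis of this space consists of the monomials $\prod_{h,J}L_J(X_h)^{j_{h,J}}$. Give such a monomial the weight
\[
W=\sum_h\tau_h\sum_Jb_{h,J}\,j_{h,J}.
\]
For a uniformly random monomial, the $m$ summands are independent and lie in $[-2B'S,2B'S]$. Each $j_{h,J}$ has mean $d_h/N'$ by symmetry, so by \eqref{eq:weights} each summand has mean at most $-2\zeta S$. By Hoeffding's inequality, the proportion of monomials with $W>-\zeta mS$ is at most
\[
\exp\bigl(-\zeta^2m/(8B'^2)\bigr)\le1/(2f).
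\]

We require that none of these monomials occur in an integer polynomial $P$. Each condition is a linear equation over $F$ in the ordinary coefficients of $P$. After clearing denominators and expanding in a basis of $F$, it becomes $f$ equations with integer coefficients of size at most $C^{\bar d}$. There are at most $V/2$ equations in all, so Siegel's lemma gives a solution $P\ne0$ with $\|P\|\le C^{\bar d}$.

By \eqref{eq:gap}, $H(\mathcal H_h)^{d_h}\ge e^{\delta S/(4f)}$. The right side of the height condition in Lemma \ref{lem:roth} is at most $\exp(C(3m^2/\epsilon)^mS/\tau_1)$. The condition therefore holds, since $\tau_1\ge\tau_0$. Using the bases from \eqref{eq:basis}, we obtain a nonzero integer $P_{\mathbf i}(z_1,\dots,z_m)$, where
\[
|L_J(z_h)|\le(N'^2/\epsilon)\,e^{b_{h,J}\tau_h}.
\]
Expand $P_{\mathbf i}$ in monomials in the forms $L_J(X_h)$. There are at most $C^{\bar d}$ terms, with coefficients of size at most $C^{\bar d}$. Each monomial that occurs comes from a monomial of $P$ by lowering the exponents in block $h$ by a total of $|\mathbf i_h|$. Its weight is therefore at most
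\[
-\zeta mS+B'\sum_h\tau_h|\mathbf i_h|\le-\zeta mS+4B'\epsilon mS=-\zeta mS/2 .
\]
Thus $1\le(C/\epsilon)^{4S/\tau_1}e^{-\zeta mS/2}$, which is false for $\tau_1\ge\tau_0$.
\end{proof}

\subsection{Rational subspaces along algebraic rays}\label{sec:subspaces}
We now verify condition (2) of Proposition \ref{prop:subspace} in our setting. Subspaces of $E$ and $\End(E)$ are called rational if they are spanned by elements of $\Lambda$ and $\End(\Lambda)$, respectively.

For $x\in\X$, let $L_i^x(v)$ be the $i$th coordinate of $\hat\sigma_x^{-1}v$, and put
\[
\|v\|_{x,t}=\max_i|L^x_i(v)|\,e^{-w_it}=\|\hat D_{-t}\hat\sigma_x^{-1}v\|_\infty .
\]
We will use the following observation twice. Suppose that every coordinate set of a rational subspace $U$ has positive total weight. Then the norm of $\omega_U$ decays exponentially in $t$. By Minkowski's first theorem, so does the norm of the shortest nonzero lattice vector in $U$.

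\begin{lemma}\label{lem:minima}
Let $x$ be algebraic and conical, and let $\epsilon>0$. There is $C$ such that, for all $t\ge0$, the successive minima of $\Lambda$ for $\|\cdot\|_{x,t}$ lie in $[C^{-1}e^{-\epsilon t},Ce^{\epsilon t}]$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1/2$. When $c_x(t)$ is within a fixed distance of $\gamma o$, the operator $\hat D_{-t}\hat\sigma_x^{-1}\pi(\gamma)$ and its inverse are bounded. Since $\pi(\gamma)\Lambda=\Lambda$, the first minimum is bounded below at these times, which are unbounded. By the observation, every nonzero rational subspace has a coordinate set with $\sum_Iw_i\le0$.

So the weights $c_i=w_i-\epsilon$ satisfy condition (2) of Proposition \ref{prop:subspace}, with $\delta=\epsilon$, for every $v$. Hence the first minimum exceeds $e^{-\epsilon t}$ for all large $t$. Since $\sum_iw_i=0$, the product of the minima is comparable to $1$. The upper bound follows after decreasing $\epsilon$.
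\end{proof}

\begin{lemma}\label{lem:tensor}
Let $x,y$ be algebraic and conical, and let $0\le\alpha,\beta\le1$. Every nonzero rational subspace $U\subset\End(E)$ has a coordinate set $I$, for the forms $L_{ij}$, with
\[
\sum_{(i,j)\in I}(w_i\alpha-w_j\beta)\le0 .
\]
\end{lemma}

\begin{proof}
Suppose not. By the observation, there is $\zeta>0$ such that for every large $\tau$ some nonzero $Y\in\End(\Lambda)$ satisfies
\[
\bigl\|\hat D_{-\alpha\tau}\hat\sigma_x^{-1}\,Y\,\hat\sigma_y\hat D_{\beta\tau}\bigr\|\le e^{-3\zeta\tau}
\]
in operator norm. By Lemma \ref{lem:minima}, $E$ is spanned by vectors $v\in\Lambda$ with $\|v\|_{y,\beta\tau}\le Ce^{\zeta\tau}$. One of them has $Yv\ne0$. Then $Yv\in\Lambda$ and $\|Yv\|_{x,\alpha\tau}\le Ce^{-2\zeta\tau}$. For large $\tau$, this contradicts Lemma \ref{lem:minima} for $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Take an overlap with $\ell\ge\delta\tau$ and $\gamma y\ne x$. Put
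\[
\alpha=\frac{t+\ell/2}{\tau},\qquad\beta=\frac{s+\ell/2}{\tau},\qquad\phi_{ij}=w_i\alpha-w_j\beta,\qquad c_{ij}=\phi_{ij}-\frac{\ell}{2\tau}\,|w_i-w_j| .
\]
Then $|c_{ij}|\le4$, and $c_{ij}\tau$ is the smaller of $w_it-w_js$ and $w_i(t+\ell)-w_j(s+\ell)$. Applying Lemma \ref{lem:entries}(1) at both ends of the overlap gives
\[
|L_{ij}(\pi(\gamma))|\le Be^{c_{ij}\tau}.
\]
This is condition (1) of Proposition \ref{prop:subspace} for the lattice vector $v=\pi(\gamma)\in\End(\Lambda)$.

For condition (2), let $U$ be a rational subspace containing $\pi(\gamma)$. Choose a coordinate set $I$ for $U$ that minimizes $\sum_I\phi_{ij}$. By Lemma \ref{lem:tensor}, the minimum is at most $0$.

We claim that $I$ contains a corner. By Lemma \ref{lem:entries}(2), some corner form is nonzero on $U$. If $I$ contained no corner, we could exchange this form for one of the forms indexed by $I$ and still have a coordinate set. Since $\alpha,\beta>0$, the value of $\phi_{ij}$ at a corner is strictly smaller than at any other pair. The exchange would thus decrease the sum, a contradiction.

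We have $c_{ij}\le\phi_{ij}$ for all pairs, and $c_{ij}=\phi_{ij}-w\ell/\tau$ at a corner. Therefore
\[
\sum_{(i,j)\in I}c_{ij}\le-w\ell/\tau\le-\delta .
\]
So $\tau$ is $\delta$-exceptional, and Proposition \ref{prop:subspace} completes the proof.
\end{proof}

\subsection{Orbits and digits}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
We may assume $\epsilon\le1$. Suppose $x_j\ne y_i$, and put
\[
\gamma=M_j(x)^{-1}M_i(y),\quad s=2\log q_i(y),\quad t=2\log q_j(x),\quad\ell=-\log d(x_j,y_i).
\]
Then $\gamma y\ne x$. We may assume $\ell\ge1$. For $0\le\ell'\le\ell$, the distance between $c_{x_j}(\ell')$ and $c_{y_i}(\ell')$ equals $d_\Hyp(o,\sigma_zo)$, where $z=D_{-\ell'}(x_j^{-1}*y_i)$ has $|z|\le1$. It is therefore bounded. By Lemma \ref{lem:tracking}(2), $(\gamma,s,t,\ell)$ is an overlap, for a value of $R$ that depends only on the CF.

If $\ell\ge\epsilon(s+t)/2$, then $\ell\ge\epsilon\tau/3$. In that case Theorem \ref{thm:rays} bounds $\tau$, and hence $\ell$, independently of $i$ and $j$. So in all cases $\ell\le\epsilon(s+t)/2+C$, which is the desired inequality.
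\end{proof}

The argument for Theorem \ref{thm:digits} applies to any word that follows a ray.

\begin{lemma}\label{lem:words}
Let $\Gamma$ be integral and let $x\in\X$ be algebraic. Let $b_1,b_2,\dots$ be a sequence in a finite subset of $\Gamma$, and put $\gamma_j=b_1\cdots b_j$. Suppose that the points $\gamma_j^{-1}x$ are distinct, and that there are $R,\kappa>0$ and $t_j\ge0$ with
\[
d_\Hyp(\gamma_jo,c_x(t_j))\le R,\qquad t_{j+n}-t_j\ge\kappa n-R\qquad(j,n\ge0).
\]
Then the function $r(n)$ of the sequence $(b_j)$ satisfies $r(n)/n\to\infty$ and \eqref{eq:main}.
\end{lemma}

\begin{proof}
The point $x$ is conical. Since the $b_j$ lie in a finite set, $t_j\le C(j+1)$. Suppose that $r(n)\le\Phi n$ and $n\ge2(R+1)/\kappa$. There are $i<j$ with $j+n\le\Phi n$ such that $b_{i+k}=b_{j+k}$ for $1\le k\le n$. Put
\[
\gamma=\gamma_j\gamma_i^{-1}=\gamma_{j+n}\gamma_{i+n}^{-1},\qquad\ell=t_{j+n}-t_j\ge\kappa n/2\ge1 .
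\]
Then $\gamma x\ne x$. Both $\ell$ and $t_{i+n}-t_i$ are within $2R$ of $d_\Hyp(o,b_{j+1}\cdots b_{j+n}o)$, so they differ by at most $4R$. It follows that $(\gamma,t_i,t_j,\ell)$ is an overlap with $y=x$ and constant $6R$. Its scale satisfies $\kappa n/2\le\tau\le C'\Phi n$.

Apply Theorem \ref{thm:rays} with $\delta=\min\{1/2,\ \kappa/(2C'\Phi)\}$. It shows that $n$ lies in one of $O(\Phi^2)$ intervals, independent of $n$, each with endpoint ratio $\Phi^{O(1)}$. So there are finitely many such $n$, and each interval contributes $O(\log\Phi)$ to the sum in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
Take $b_j=\iota^{-1}a_j$, so that $\gamma_j=M_j^{-1}$. The points $\gamma_j^{-1}x=T^jx$ are distinct because the expansion is not eventually periodic. Lemma \ref{lem:tracking} gives the remaining hypotheses of Lemma \ref{lem:words}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
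Suppose that the expansion is infinite and not eventually periodic. If it has infinitely many distinct digits, then $p(n)=\infty$. Otherwise Theorem \ref{thm:digits} applies, and $p(n)\ge r(n)-n$ gives $p(n)/n\to\infty$.

Take $\Phi=c\sqrt{\log N/\log\log N}$ with $c$ small and $N$ large. The right side of \eqref{eq:main} is then at most $\frac14\log N$, so some $n\in[\sqrt N,N]$ has $r(n)>\Phi n$. This gives the limit superior. For $0<\eta<1/2$ and $\Phi=1+(\log N)^\eta$, the right side of \eqref{eq:main} is $o(\log N)$, which gives the density statement. Finally, automatic sequences have $p(n)=O(n)$ by \cite{Cobham}.
\end{proof}

\section{Arithmetic modular groups}\label{sec:examples}

We check Definition \ref{def:integral}, with $E_0=0$, for the algorithms named in the introduction. In each case we find a lattice $\Lambda_0\subset\F^{\nu+2}$, spanned by algebraic vectors and preserved by the generators of $\Mod$, for which $\g$ is a rational subspace of $\End_\R(\F^{\nu+2})$. Then $\Lambda=\g\cap\End(\Lambda_0)$ is a lattice as required.

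\subsection{Euclidean spaces}
Let $\F=\R$. Let $\Zee\subset\R^\nu$ be a lattice of translations, spanned by algebraic vectors, with $\|z\|^2\in\Z$ for all $z\in\Zee$. Let $\iota=O\iota_-$ with $O\Zee=\Zee$. By polarization, $2z\cdot z'\in\Z$ for all $z,z'\in\Zee$. So \eqref{eq:matrices} shows that $\Mod$ preserves
\[
\Lambda_0=\Z\oplus\Zee\oplus\Z .
\]
The form $h$ is integral on $\Lambda_0$, so $\g$ is rational. For the inversions $\iota(z)=\pm1/z$, the map $O$ is conjugation up to sign. This covers:
\begin{enumerate}
\item $\Zee=\Z$, giving the regular CF, the nearest-integer CFs and the $\alpha$-CFs;
\item $\Zee=\sqrt2\,\Z$ and $\Zee=\sqrt3\,\Z$, giving the remaining arithmetic Rosen CFs;
\item the integers of the Euclidean imaginary quadratic fields, including the Hurwitz complex CF;
\item $\Z^3\subset\R^3$, the Hurwitz quaternions in $\R^4$, and the Cayley integers in $\R^8$.
\end{enumerate}
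In each case, any fundamental domain $K$ with closure in the open unit ball may be used. A Voronoi cell has this property.

\subsection{The Heisenberg group}
Let $\F=\C$ and $\nu=1$, with $\iota=\iota_-$ and
\[
\Zee=\{(z,u):z\in\Z[i],\ u\in i\Z\}.
\]
By \eqref{eq:matrices}, $\Mod$ preserves $\Lambda_0=\Z[i]^3$. The algebra $\g$ is defined by linear equations with integer coefficients. The unit cube centered at the origin is a fundamental domain of radius $2^{-1/4}$, so this CF is proper and arithmetic.

\section{A note on closed manifolds}\label{sec:closed}

Theorem \ref{thm:rays} does not require a cusp, so it also applies where no Iwasawa CF exists. Consider, for instance, the orthogonal group over $\Z[\sqrt2]$ of the form
\[
v_1^2+\dots+v_{\nu+1}^2-\sqrt2\,v_{\nu+2}^2 .
\]
After an algebraic change of basis, it gives a cocompact integral group. Here $\theta$ is the adjoint representation of the Galois conjugate, which is bounded because the conjugate form is definite. For such groups, geodesic words take the place of digit sequences.

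\begin{prop}
Let $\Gamma<G$ be torsion-free, cocompact, discrete and integral, with a finite symmetric generating set. Let $b_1b_2\cdots$ be an infinite geodesic word such that $b_1\cdots b_j\,o$ converges to an algebraic point $x\in\X$. Then either $x$ is fixed by a loxodromic element of $\Gamma$, or the word satisfies $r(n)/n\to\infty$ and \eqref{eq:main}.
\end{prop}

\begin{proof}
Put $\gamma_j=b_1\cdots b_j$. These elements are distinct, and every nontrivial element of $\Gamma$ is loxodromic. So if the first alternative fails, the points $\gamma_j^{-1}x$ are distinct.

By the \v Svarc--Milnor and Morse lemmas, $\gamma_jo$ is within a bounded distance of a point $c_x(t_j)$ with $t_j\ge0$, and $|t_{j+n}-t_j|\ge\kappa n-R$ for some $\kappa,R>0$. The sequence $t_j$ tends to infinity with bounded steps. If $t_{j+n}<t_j$, the sequence must therefore return to within a bounded distance of $t_j$ after time $j+n$, which bounds $n$. So the absolute value can be dropped after enlarging $R$, and Lemma \ref{lem:words} applies.
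\end{proof}

\end{document}
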